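\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\Oi}{O_{\rm int}}
\newcommand{\Ol}{O_{\rm lay}}
\newcommand{\res}{\mathbf 1_{\rm res}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf The quasi-geostrophic limit of strongly stratified\\ heat-conducting fluids between no-slip walls}
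\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the full Navier-Stokes-Fourier system in a horizontal layer with no-slip walls. The Mach, Froude and Rossby numbers all equal $\ep$, the isotropic viscosity and the heat conductivity have size $\nu\to0$, and the initial data are ill-prepared. When $\nu\gg\ep^{4/7}$, we prove that finite energy weak solutions converge strongly, for all positive times, to the solution of Charney's three-dimensional inviscid quasi-geostrophic system whose stream function vanishes on the walls. The data are large, their oscillating part is only square integrable, and no condition of Kato type is imposed. For a dense class of oscillating parts, of any amplitude, we cover the whole range $\ep\le\nu\ll1$. In particular, when $\nu$ is proportional to $\ep$ and the Reynolds number of the Ekman layers is small, we obtain the quasi-geostrophic system with Ekman pumping, with rate $\sqrt\ep$.

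The proof combines the relative entropy method with a study of acoustic-inertia-gravity waves in a variable background, and with an estimate for concentrations of the density inside the boundary layers.
\end{abstract}

\noindent{\small\textbf{2020 Mathematics Subject Classification:} 35Q86 (primary); 35B25, 76U60, 76N20, 76M45 (secondary).}

\section{Introduction}

Large-scale motions of the atmosphere are slow compared with sound, with the rotation of the Earth and with buoyancy oscillations. They take place at high Reynolds number, over a surface to which the air adheres. Their classical description is the three-dimensional \emph{quasi-geostrophic system} of Charney \cite{Ch}. In it, a potential vorticity is carried by a horizontal wind which depends on height, and friction enters only through a boundary condition, the \emph{Ekman pumping} of Charney and Eliassen \cite{CE}. Our purpose is to derive this description from the equations of a compressible, viscous and heat-conducting gas.

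We therefore consider the Navier-Stokes-Fourier system between two no-slip plates. Its Mach, Froude, Rossby, Reynolds and P\'eclet numbers are
\begin{equation}\label{scaling}
Ma=Fr=Ro=\ep,\qquad Re=Pe=1/\nu,\qquad\text{with}\quad \ep\le\nu=\nu(\ep)\longrightarrow0 .
\end{equation}
Since $Ma=Fr$, the stratification is \emph{strong}: the equilibrium density stays non-constant in the limit.

\medbreak
The fast rotation limit of compressible fluids with ill-prepared data has been studied under complete slip conditions and with at most low stratification. We refer to \cite{FGN,FN14} for barotropic fluids and to \cite{KMN} for heat-conducting ones. Our starting point is the paper \cite{DFSW1} of Del Santo, Fanelli, Sbaiz and Wr\'oblewska-Kami\'nska, which treats the full system with $Fr=\sqrt{Ma}$ and fixed viscosity. The same authors reached smaller Froude numbers in \cite{DFSW2}, where they single out strong stratification with ill-prepared data as an open problem. Strong stratification was treated, for barotropic fluids and well-prepared data, by Feireisl, Lu and Novotn\'y \cite{FLN}. In all these works the limit velocity is two-dimensional.

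For incompressible fluids, Ekman layers were analysed in \cite{GM} for well-prepared data and in \cite{M00,CDGG} for general data. When the viscosity is isotropic, the energy method requires the Reynolds number of the layer to be small \cite{M98,DDG}. The three-dimensional quasi-geostrophic system was obtained from the incompressible Boussinesq equations in \cite{BB,Charve} and, with Ekman layers, in \cite{DG}. For compressible fluids, the closest results to ours are those of Bresch, Desjardins and G\'erard-Varet \cite{BDG} and of Bocchi, Fanelli and Prange \cite{BFP}. Both concern barotropic fluids and well-prepared data. The second includes strong stratification, keeps the horizontal viscosity fixed, and has to assume that weak solutions of the anisotropic system exist. Without rotation, the inviscid limit of compressible weak solutions with no-slip walls is known under conditions of Kato type on the solutions themselves, see e.g.\ \cite{Sueur,BNR}.

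\medbreak
Here we treat strong stratification, heat conduction, ill-prepared data and no-slip walls together, with an isotropic vanishing viscosity. The limit is three-dimensional, and it is governed by two parameters,
\begin{equation}\label{dbeta}
d:=\sqrt{\ep\nu}\qquad\text{and}\qquad \beta:=\sqrt{\nu/\ep}=d/\ep=\nu/d\ \ge1 ,
\end{equation}
which are the thickness of the Ekman layers and the strength of the pumping.

If $\nu\gg\ep^{4/7}$, we prove an unconditional inviscid limit, for large data and all positive times (Theorem \ref{th:1}). The walls instantly destroy the waves and a definite part of the balanced flow. What survives solves the inviscid quasi-geostrophic system with a Dirichlet condition. This is a nonlinear and compressible version of the stratified spin-down described by Holton \cite{Holton} and Walin \cite{Walin}. For a dense class of waves we go down to $\nu=\ep$ (Theorem \ref{th:2}). When $\beta$ is fixed, we find the system of Charney and Eliassen, with the compressible boundary term known from \cite{White}. We do not know of an earlier derivation of either system from compressible equations with no-slip walls.

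The general scheme of the proof is known. We couple the relative entropy inequality \cite{FN12} with dispersion, as in \cite{FN14}. We attach boundary layers to the waves, as in \cite{DGLM,M00,CDGG}, and we control them by Hardy's inequality, as in \cite{GM,M98}. Two new difficulties appear. The first is that the wave operator has variable coefficients, so that its dispersion relation is not explicit. We show by an ODE argument that no branch of it is affine, and that every branch is damped by the walls.

The second is that the density of a weak solution is not known to be bounded, so Hardy's inequality does not control the convective term in the layers. In \cite{BFP} this is compensated by the horizontal viscosity, which here vanishes. We show that concentrations of the density are harmless as long as the relative entropy is small compared with $\nu^{7/3}\ep^{-4/3}$. This explains the exponent $4/7$. To reach $\nu=\ep$, we then need an approximate solution with accuracy $o(\sqrt\ep)$, which is smaller than the $L^2$ norm of the Ekman layer itself.

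\medbreak
The paper is organised as follows. Section \ref{s:result} contains the hypotheses and the statements. Section \ref{s:waves} deals with the singular operator and its waves. In Section \ref{s:app} we build the approximate solution, and in Section \ref{s:conv} we prove convergence. The limit systems are solved in Appendix \ref{s:QG}.

\paragraph*{Notation and conventions.}
We set $\Omega:=\R^2\times\,]0,1[\,$, and write $x=(x^h,z)$ and $u=(u^h,u^3)$. For $j=0,1$, the wall $\Gamma_j:=\{z=j\}$ has outer normal $n_je_3$, with $n_j:=2j-1$. The distance to the walls is $y:=\min(z,1-z)$. For $v\in\mathbb C^2$ we put $Jv=v^\perp:=(-v^2,v^1)$, and $\nabla_h^\perp:=J\nabla_h$. We write $H^\infty:=\bigcap_mH^m$ and $\langle k\rangle:=(1+|k|^2)^{1/2}$. We fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $]-\infty,1/4]$ and to $0$ on $[1/3,+\infty[\,$. Constants never depend on $\ep$ or $\nu$.

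\section{Setting of the problem and main results}\label{s:result}

\subsection{Formulation of the problem}

\subsubsection{Primitive system}
Let $g>0$. The density $\vr$, the velocity $u$ and the temperature $\vt$ satisfy
\begin{equation}\label{NSF}
\begin{cases}
\pa_t\vr+\dv(\vr u)=0,\\[.5ex]
\pa_t(\vr u)+\dv(\vr u\otimes u)+\dfrac1\ep e_3\times\vr u+\dfrac1{\ep^2}\big(\nabla p+g\vr e_3\big)=\nu\dv\mathbb S(\vt,\nabla u),\\[1.5ex]
\pa_t(\vr s)+\dv(\vr su)-\nu\dv\dfrac{\kappa(\vt)\nabla\vt}{\vt}\ \ge\ \dfrac\nu\vt\Big(\ep^2\,\mathbb S(\vt,\nabla u):\nabla u+\dfrac{\kappa(\vt)|\nabla\vt|^2}{\vt}\Big),\\[1.5ex]
\displaystyle\frac{\rm d}{{\rm d}t}\int_{\Omega_\ep}\Big(\frac{\ep^2}2\vr|u|^2+\vr e+g\vr z\Big)\,{\rm d}x=0 .
\end{cases}
\end{equation}
Here $\mathbb S(\vt,\nabla u)=\mu(\vt)\,\mathbb Du+\eta(\vt)\dv u\,{\rm Id}$, with $\mathbb Du:=\nabla u+\nabla^Tu-\frac23\dv u\,{\rm Id}$.

The existence theory is set in bounded domains, so we use invading domains, as in \cite{DFSW1}. We take any smooth bounded domain $\Omega_\ep$ such that $\Omega\cap\{|x^h|<3\ep^{-3}\}\subset\Omega_\ep\subset\Omega$. We impose
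\begin{equation}\label{bc}
u=0\qquad\text{and}\qquad\pa_n\vt=0\qquad\text{on }\ \pa\Omega_\ep .
\end{equation}

\subsubsection{Structural restrictions}
We use the constitutive laws of \cite{FN,DFSW1}, with a smooth pressure and with the third law of thermodynamics, as in \cite{FN12}. With $Z:=\vr\vt^{-3/2}$ and $a>0$,
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad s=S(Z)+\frac{4a\vt^3}{3\vr}.
\]
The function $P\in C^1([0,\infty[)\cap C^\infty(]0,\infty[)$ satisfies $P(0)=0$ and $P'>0$ on $[0,\infty[\,$. Moreover,
\[
0<\tfrac53P-ZP'\le CZ,\qquad\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad S'=-\frac32\,\frac{\frac53P-ZP'}{Z^2},\qquad\lim_{Z\to\infty}S(Z)=0 .
\]
Hence $\pa_\vr p$, $\pa_\vt p$ and $\pa_\vt s$ are positive, and Maxwell's relation $\pa_\vr s=-\pa_\vt p/\vr^2$ holds. The coefficients $\mu,\eta,\kappa$ are $C^1$, the derivative $\mu'$ is bounded, and
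\[
c(1+\vt)\le\mu\le C(1+\vt),\qquad0\le\eta\le C(1+\vt),\qquad c(1+\vt^3)\le\kappa\le C(1+\vt^3).
\]

\subsubsection{Equilibrium and balanced states}
We fix a constant $\bar\vt>0$ and a positive solution $\bar\vr\in C^\infty([0,1])$ of $\pa_z\,p(\bar\vr,\bar\vt)=-g\bar\vr$. The symbols $\bar p,\bar s,p_\vr,p_\vt,s_\vr,s_\vt$ denote the values of $p$, $s$ and their derivatives at $(\bar\vr(z),\bar\vt)$. The entropy gradient and the buoyancy frequency $N>0$ are given by
\[
\bar s'=\frac{g\,p_\vt}{\bar\vr\,p_\vr}>0,\qquad N^2:=(\bar s')^2\Big(s_\vt+\frac{p_\vt^2}{\bar\vr^2p_\vr}\Big)^{-1}.
\]
We exclude the degenerate case in which the buoyancy and Coriolis frequencies coincide:
\begin{equation}\label{nondeg}
\text{there is no subinterval of $[0,1]$ on which $N\equiv1$.}
\end{equation}

Let $\mc H$ be the space $L^2(\Omega)^5$ of perturbations $X=(r,u,\Theta)$ of density, velocity and temperature, with the norm
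\[
\|X\|^2:=\int_\Omega\Big(\frac{p_\vr}{\bar\vr}|r|^2+\bar\vr|u|^2+\bar\vr s_\vt|\Theta|^2\Big).
\]
The \emph{balanced state} with stream function $\psi\in H^1(\Omega)$ is
\[
K\psi:=\Big(\bar\vr\Big(\frac\psi{p_\vr}-\frac{\pa_z\psi}g\Big),\ \big(\nabla_h^\perp\psi,0\big),\ \frac{\pa_z\psi}{\bar s'}\Big).
\]
The norms $\|K\psi\|$ and $\|\psi\|_{H^1}$ are equivalent, so balanced states form a closed subspace of $\mc H$. We call $\mc H_{\rm osc}$ its orthogonal complement.

\subsubsection{Initial data and finite energy weak solutions}\label{sss:data}
The initial data are $(\bar\vr+\ep r_{0,\ep},\,u_{0,\ep},\,\bar\vt+\ep\Theta_{0,\ep})$, with $\ep\|(r_{0,\ep},\Theta_{0,\ep})\|_{L^\infty}\to0$. We set $X_{0,\ep}:=(r_{0,\ep},u_{0,\ep},\Theta_{0,\ep})$, and we assume that, for some $X_0\in\mc H$,
\[
\mathfrak e_\ep:=\|X_{0,\ep}-X_0\|_{L^2(\Omega_\ep)}+\|X_0\|_{L^2(\Omega\cap\{|x^h|>\ep^{-3}\})}\longrightarrow0 .
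\]
We decompose $X_0=K\psi_0+X_0^{\rm osc}$, with $X_0^{\rm osc}\in\mc H_{\rm osc}$, and we assume that $\psi_0\in H^\infty(\Omega)$. By \eqref{proj} below, this holds whenever $X_0\in H^\infty$. The data are ill-prepared: nothing is required of $X_0^{\rm osc}$, and no compatibility with \eqref{bc} is assumed.

\emph{Finite energy weak solutions} are understood as in \cite[Section 2.1]{FN12}. In particular, $\vr\ge0$, $\vt>0$ and
\[
\vr\in L^\infty_t(L^{5/3}),\qquad u\in L^2_t(H^1_0),\qquad \vt\in L^\infty_t(L^4)\cap L^2_t(H^1).
\]
The first three relations in \eqref{NSF} hold weakly, and the energy is conserved for a.e.\ time. Such solutions exist for all times, by \cite[Theorem 3.1]{FN}. As in \cite{DFSW1}, the Coriolis force, which does no work, does not affect that construction. Our results apply to every family $(\vr_\ep,u_\ep,\vt_\ep)$ of such solutions.

For $\mc O\subset\Omega_\ep$ and $X=(r,u,\Theta)\in\mc H$, we measure the error at time $t$ by
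\[
\dist_{\mc O}(t,X):=\Big\|\frac{\vr_\ep(t)-\bar\vr}\ep-r\Big\|_{(L^2+L^{5/3})(\mc O)}+\big\|\sqrt{\vr_\ep}\,u_\ep(t)-\sqrt{\bar\vr}\,u\big\|_{L^2(\mc O)}+\Big\|\frac{\vt_\ep(t)-\bar\vt}\ep-\Theta\Big\|_{L^2(\mc O)}.
\]

\subsection{Main results}

We set $\mu_j:=\mu(\bar\vt)/\bar\vr(j)$ and
\[
\ms Q\psi:=\Delta_h\psi+\frac1{\bar\vr}\,\pa_z\Big(\frac{\bar\vr}{N^2}\pa_z\psi\Big),\qquad\ms b\psi:=\frac{\pa_z\psi}{N^2}-\frac\psi g,\qquad D_t:=\pa_t+\nabla_h^\perp\psi\cdot\nabla_h .
\]
The limit systems are
\begin{align}
&D_t\,\ms Q\psi=0\ \text{ in }\Omega,&&D_t\,\ms b\psi=n_j\,\beta\sqrt{\mu_j/2}\;\Delta_h\psi\ \text{ on }\Gamma_j,&&\psi(0)=\psi_0,\tag{QG$_\beta$}\label{QGb}\\
&D_t\,\ms Q\psi=0\ \text{ in }\Omega,&&\psi=0\ \text{ on }\Gamma_0\cup\Gamma_1,&&\ms Q\psi(0)=\ms Q\psi_0.\tag{QG$_\infty$}\label{QGi}
\end{align}
The following statement is proved in Appendix \ref{s:QG}.

\begin{proposition}\label{p:QG}
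There are $c_1,C_1>0$, depending only on the constitutive laws and the equilibrium, such that the following holds for all $\psi_0\in H^\infty(\Omega)$, $m\in\mathbb N$ and $0<t_0<T$.
\begin{enumerate}
\item[(i)] If $\beta\ge1$ and $\|\psi_0\|_{H^4}\le c_1\beta$, then \eqref{QGb} has a unique solution $\psi^\beta\in C^\infty(\R_+;H^\infty)$. With $C$ independent of $\beta$, it satisfies
\[
\|\nabla\psi^\beta\|_{L^\infty(\R_+\times\Omega)}\le C_1\|\psi_0\|_{H^4},\qquad\sup_{[0,T]}\|\pa_t^i\psi^\beta\|_{H^m}\le C\beta^i\quad(i=0,1,2).
\]
\item[(ii)] System \eqref{QGi} has a unique solution $\psi^\infty\in C^\infty(\R_+;H^\infty)$, and $\psi^\beta\to\psi^\infty$ in $C([t_0,T];H^m)$ as $\beta\to\infty$.
\end{enumerate}
\end{proposition}

Our first theorem concerns general ill-prepared data of any size.

\begin{theorem}\label{th:1}
Assume that $\nu\to0$ and $\nu/\ep^{4/7}\to\infty$. Take initial data as in Paragraph \ref{sss:data}, and any corresponding finite energy weak solutions of \eqref{NSF}--\eqref{bc}. Then, for all $0<t_0<T$,
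\begin{equation}\label{conv1}
\lim_{\ep\to0}\ \esssup_{t_0\le t\le T}\ \dist_{\Omega_\ep}\big(t,K\psi^\infty(t)\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{form} below, $K\psi^\infty(0)$ is the orthogonal projection of $X_0$ onto $K(H^1_0(\Omega))$. The rest of the initial energy is thus lost in vanishing time, although the viscosity tends to $0$. In general one cannot take $t_0=0$.
\end{remark}

The second theorem covers the whole range \eqref{scaling}. It involves the space $\mc W$ of finite sums of smooth wave packets (Definition \ref{d:W}). This is a \emph{dense linear subspace} of $\mc H_{\rm osc}$.

\begin{theorem}\label{th:2}
There is $c_0\in\,]0,c_1]$, depending only on the constitutive laws and the equilibrium, with the following property. Let $\ep\le\nu\to0$, and take initial data as in Paragraph \ref{sss:data} such that
\begin{equation}\label{hyp2}
\|\psi_0\|_{H^4}\le c_0\,\beta,\qquad X_0^{\rm osc}\in\mc W,\qquad\mathfrak e_\ep^2=o\big(\nu^{7/3}\ep^{-4/3}\big).
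\end{equation}
Let $W_\ep$ be the damped linear wave \eqref{Weps} issued from $X_0^{\rm osc}$. Then, for every $T>0$ and all small $\ep$, any finite energy weak solution of \eqref{NSF}--\eqref{bc} satisfies
\begin{equation}\label{conv2}
\esssup_{0\le t\le T}\ \dist_{\Omega\cap\{|x^h|<\ep^{-3}\}}\big(t,K\psi^\beta(t)+W_\ep(t)\big)\le C\big(\mathfrak e_\ep+\sqrt\nu\big).
\end{equation}
Moreover, the following holds for all $0<t_0<T$.
\begin{enumerate}
\item[(i)] If $\nu=\beta^2\ep$ with $\beta$ fixed, then for every bounded open set $\mc O\subset\Omega$,
\[
\esssup_{t_0\le t\le T}\ \dist_{\mc O}\big(t,K\psi^\beta(t)\big)\le C\sqrt\ep .
\]
\item[(ii)] If $\nu/\ep\to\infty$, then \eqref{conv1} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
The first condition in \eqref{hyp2} bounds the Reynolds number $|\nabla_h\psi|\,d/\nu$ of the Ekman layers. It is automatic in case (ii), and it never restricts the amplitude of the waves. The third condition holds, for instance, if $X_{0,\ep}=X_0$ and $|x^h|X_0\in L^2$. For $\ep\le\nu\lesssim\ep^{4/7}$, we do not know whether the last two conditions can be removed. They are needed because of the density-dependent term in Lemma \ref{l:conv}.
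\end{remark}

\section{Analysis of the singular perturbation}\label{s:waves}

\subsection{The singular operator and its kernel}

With $X=(r,u,\Theta)$ we associate the pressure and entropy variables
\[
\pi:=\frac{p_\vr r+p_\vt\Theta}{\bar\vr},\qquad b:=\frac{s_\vr r+s_\vt\Theta}{\bar s'}.
\]
Set $c_s^{-2}:=1/p_\vr-N^2/g^2$, which is positive. Maxwell's relation and the identity $\bar\vr'=-g\bar\vr/p_\vr$ give
\begin{equation}\label{thermo}
\bar s'\Theta=N^2\Big(b+\frac\pi g\Big),\qquad r=\bar\vr\Big(\frac\pi{c_s^2}-\frac{N^2b}g\Big),\qquad\nabla(\bar\vr\pi)+g\,r\,e_3=\bar\vr\big(\nabla\pi-\bar s'\Theta e_3\big).
\end{equation}
The state $X$ is determined by $r,u,b$, and we write $X=[r,u,b]$ in these coordinates. The scalar product of $\mc H$ is
\[
\langle X_1,X_2\rangle=\int_\Omega\big(r_1\pi_2+\bar\vr\,u_1\cdot u_2+\bar\vr\,\bar s'\,b_1\Theta_2\big),
\]
and we extend it sesquilinearly to complex states. The inviscid linearisation of \eqref{NSF} reads $\ep\pa_tX+\mc LX=0$, where
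\[
\mc LX:=\big[\dv(\bar\vr u),\ e_3\times u+\nabla\pi-\bar s'\Theta e_3,\ u^3\big].
\]
An integration by parts yields
\begin{equation}\label{green}
\re\langle\mc LX,X\rangle=\re\sum_j\int_{\Gamma_j}n_j\,\bar\vr\,u^3\,\overline\pi .
\end{equation}
On the domain $\{\pi\in H^1,\ \dv u\in L^2,\ u^3|_{\pa\Omega}=0\}$, the operator $\mc L$ is skew-symmetric and is a bounded perturbation of the acoustic operator. Hence it is skew-adjoint. Its kernel consists exactly of the balanced states. For $X=K\psi$ one has
\begin{equation}\label{Kid}
\pi=\psi,\qquad b=\ms b\psi,\qquad\pa_z(\bar\vr\,\ms b\psi)-r=\pa_z\big(\bar\vr N^{-2}\pa_z\psi\big).
\end{equation}
For any $X\in H^1$ and $\varphi\in H^1$,
\begin{equation}\label{proj}
\langle X,K\varphi\rangle=-\int_\Omega\big(\bar\vr\,\nabla_h^\perp\cdot u^h+\pa_z(\bar\vr b)-r\big)\varphi+\sum_j\int_{\Gamma_j}n_j\bar\vr\,b\,\varphi .
\end{equation}
In particular, the coercive form $\mathfrak a(\psi,\varphi):=\langle K\psi,K\varphi\rangle$ satisfies
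\begin{equation}\label{form}
\mathfrak a(\psi,\varphi)=-\int_\Omega\bar\vr\,(\ms Q\psi)\,\varphi+\sum_j\int_{\Gamma_j}n_j\bar\vr\,(\ms b\psi)\,\varphi .
\end{equation}

\subsection{Analysis of the waves}

The Fourier transform in $x^h$ turns $\mc L$ into a family of skew-adjoint operators $\mc L_k$ on $L^2(0,1)^5$. Let $k\ne0$ and $\omega\in\mathbb C\setminus\{0,\pm1\}$, and put $B:=\bar\vr b$. By \eqref{thermo}, the differential equation $\mc L_kY=i\omega Y$ is equivalent to
\begin{equation}\label{uform}
u^h=\frac{\omega k-ik^\perp}{\omega^2-1}\,\pi,\qquad u^3=\frac{i\omega B}{\bar\vr},
\end{equation}
together with
\begin{equation}\label{ODE}
\pi'=\frac{N^2}g\pi+\frac{N^2-\xi}{\bar\vr}B,\qquad B'=-\frac{N^2}gB+\bar\vr\,(c_s^{-2}-\lambda)\,\pi,
\end{equation}
where $\xi=\omega^2$ and $\lambda=|k|^2/(\omega^2-1)$. The boundary conditions are $B(0)=B(1)=0$.

For arbitrary $(\xi,\lambda)\in\mathbb C^2$, solve \eqref{ODE} with $(\pi,B)(0)=(1,0)$, and set $\mc F(\xi,\lambda):=B(1)$. This function is entire, and the dispersion relation is
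\begin{equation}\label{disp}
\mc F\Big(\omega^2,\frac{|k|^2}{\omega^2-1}\Big)=0,\qquad k\neq0,\quad\omega\in\R\setminus\{0,\pm1\}.
\end{equation}

\begin{lemma}\label{l:branch}
The roots $\omega$ of \eqref{disp} are simple. Locally they are analytic functions $\omega(|k|)$, which satisfy $\omega'\ne0$ everywhere and $\omega''\not\equiv0$.
\end{lemma}

\begin{proof}
Let a dot denote a derivative with respect to the parameters. From \eqref{ODE} we get
\[
(\dot B\pi-B\dot\pi)'=\dot\xi\,B^2/\bar\vr-\dot\lambda\,\bar\vr\,\pi^2 .
\]
At a real zero of $\mc F$ we have $\pi(1)\ne0$, and
\[
\pi(1)\,\dot{\mc F}=\dot\xi\int_0^1\frac{B^2}{\bar\vr}-\dot\lambda\int_0^1\bar\vr\,\pi^2 .
\]
The function $\lambda=|k|^2/(\xi-1)$ satisfies $\pa_\xi\lambda<0$ and $\pa_{|k|}\lambda\ne0$. So the derivatives of the left-hand side of \eqref{disp} in $\omega$ and in $|k|$ are both non-zero. This proves all the claims but the last one.

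At any complex zero of $\mc F$, integration of $(B\overline\pi)'$ gives
\begin{equation}\label{quad}
\int_0^1\Big(\bar\vr\,(c_s^{-2}-\lambda)|\pi|^2+\big(N^2-\overline\xi\,\big)\frac{|B|^2}{\bar\vr}\Big)=0 .
\end{equation}
Suppose that $\omega=\omega_0+\omega_1|k|$ on an interval, necessarily with $\omega_1\ne0$. By analytic continuation,
\[
\mc F\Big(\omega^2,\frac{(\omega-\omega_0)^2}{\omega_1^2(\omega^2-1)}\Big)=0\qquad\text{for all }\ \omega\in\mathbb C\setminus\{\pm1\}.
\]
Take $\omega=i$. Then $\xi$ is real, so \eqref{quad} forces $\lambda$ to be real, that is $\omega_0=0$. Taking now $\omega=0$ gives $\mc F(0,0)=0$, which contradicts \eqref{quad}.
\end{proof}

\begin{definition}\label{d:W}
A \emph{branch} is an analytic solution $\omega(|k|)$ of \eqref{disp}, defined for $|k|$ in an open interval $I\subset\,]0,\infty[\,$. Let $Y(k,z)$ be the corresponding eigenfunction with $\pi(0)=1$. A \emph{wave packet} is a function
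\[
\re\int_{\R^2}e^{ik\cdot x^h}\alpha(k)\,Y(k,z)\,{\rm d}k,\qquad\alpha\in C_c^\infty\big(\{|k|\in I\};\mathbb C\big).
\]
We denote by $\mc W$ the space of finite sums of wave packets.
\end{definition}

\begin{lemma}\label{l:dense}
The space $\mc W$ is a dense subspace of $\mc H_{\rm osc}$.
\end{lemma}

\begin{proof}
Wave packets belong to the range of $\mc L$, hence to $\mc H_{\rm osc}$.

Fix $k\ne0$ and a real $\omega\notin\{0,\pm1\}$. The equation $(\mc L_k-i\omega)Y=f$ reduces to \eqref{ODE}, with sources in $L^2$, for the unknowns $\pi$ and $\bar\vr u^3/(i\omega)$. It is uniquely solvable unless \eqref{disp} holds. So the spectrum of $\mc L_k$ is countable, and its eigenfunctions are complete.

The numbers $\pm i$ are not eigenvalues. Indeed, let $\omega=\pm1$. Applying $J+i\omega$ to the equation $(J-i\omega)u^h=-ik\pi$ gives $\pi=0$. Then $(N^2-1)b=0$. Since $b=u^3/(i\omega)$ is continuous, \eqref{nondeg} yields $b=0$. Hence $r=u^3=0$, and so $k\cdot u^h=0$. Together with $Ju^h=i\omega u^h$, this gives $u^h=0$.

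Now let $X\perp\mc W$. Countably many branches cover all the solutions of \eqref{disp}. Thus, for a.e.\ $k$, the function $\widehat X(k,\cdot)$ is orthogonal to every eigenfunction of $\mc L_k$ with non-zero eigenvalue. This means that $X\in\ker\mc L$.
\end{proof}

Lemma \ref{l:branch} gives a decay rate strictly better than $1/2$. The gain is needed when $\nu$ is comparable to $\ep$.

\begin{lemma}\label{l:disp}
Fix a branch and a compact set $\mc K\subset\{|k|\in I\}$. There is $\delta\in\,]0,1/4]$ such that, uniformly for $f$ in a bounded subset of $C_c^\infty(\mc K)$, for $x^h\in\R^2$ and for $t'\ge0$,
\[
\Big|\int e^{ik\cdot x^h-it'\omega(|k|)}f(k)\,{\rm d}k\Big|\le C(1+t')^{-1/2-\delta}.
\]
\end{lemma}

\begin{proof}
Let $t'\geq1$. By Lemma \ref{l:branch} and a partition of unity, we may assume that $|\omega'|\ge c$ and $|\omega^{(n)}|\ge c$ on the relevant interval, for some $n\ge2$. We use polar coordinates.

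If $|x^h|\le ct'/2$, an integration by parts in $|k|$ gives the bound $C/t'$. Otherwise, by stationary phase, the angular integral equals
\[
|x^h|^{-1/2}\sum_\pm e^{\pm i|k||x^h|}f_\pm(|k|)+O(|x^h|^{-3/2}),
\]
with $f_\pm$ bounded in $C^1_c$. Van der Corput's lemma \cite[Chapter VIII]{Stein} bounds the remaining radial integrals by $C(t')^{-1/n}$.
\end{proof}

\subsection{Damping by the walls}\label{ss:damp}

For real $\omega\ne\pm1$, let $M_j(\omega)$ be the square root of the skew-Hermitian matrix $(J-i\omega)/\mu_j$ whose eigenvalues have positive real part. It is a normal matrix, and it depends smoothly on $\omega$. As we shall see in Section \ref{s:app}, a flow of frequency $\omega$ can be brought to rest on $\Gamma_j$ by a boundary layer if it obeys the \emph{wall law}
\begin{equation}\label{wall}
n_j\,u^3=-d\,\dv_h\big(M_j(\omega)^{-1}u^h\big)\qquad\text{on }\ \Gamma_j .
\end{equation}

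\begin{lemma}\label{l:damp}
Fix a branch and a compact set $\mc K\subset\{|k|\in I\}$. For $k\in\mc K$ and small $d\ge0$, there are $\gamma(k,d)\in\mathbb C$ and $Y_d(k,z)$, smooth in all variables, with the following properties. One has $Y_0=Y$ and $\re\gamma\ge c>0$. Moreover, $Y_d$ satisfies \eqref{wall} with $\omega=\omega(|k|)$ on both walls, and it solves the differential equation
\[
\mc L_kY_d=i\varpi\,Y_d,\qquad\varpi:=\omega(|k|)-i\,d\,\gamma .
\]
\end{lemma}

\begin{proof}
Keep $M_j=M_j(\omega(|k|))$ fixed, and use \eqref{uform}--\eqref{ODE} with a complex frequency $\varpi$ close to $\omega(|k|)$. Then \eqref{wall} takes the form $B(j)=d\,f_j(\varpi,k)\,\pi(j)$, with $f_j$ smooth and holomorphic in $\varpi$. Solve \eqref{ODE} with $(\pi,B)(0)=(1,d\,f_0)$. At $d=0$, the remaining equation $B(1)-d\,f_1\pi(1)=0$ is \eqref{disp}, whose roots are simple. The implicit function theorem provides $\varpi$ and $Y_d$.

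Next, apply \eqref{green} at fixed $k$ to $Y_d$, divide by $d$ and let $d\to0$. At $d=0$ we have $ik\pi=-\mu_jM_j^2u^h$, and $M_j^2$ is skew-Hermitian. Therefore
\[
\re\gamma(k,0)\,\|Y\|^2=\re\sum_j\bar\vr\,M_j^{-1}u^h\cdot\overline{ik\pi}\,\Big|_{z=j}=\mu(\bar\vt)\,\re\sum_jM_ju^h\cdot\overline{u^h}\,\Big|_{z=j}.
\]
This is positive, because $u^h(0)\ne0$ by \eqref{uform}.
\end{proof}

Given $W_0\in\mc W$, we define, by summing over its packets,
\begin{equation}\label{Weps}
W_\ep(t,x):=\sum\re\int e^{ik\cdot x^h-i\omega t/\ep}\,e^{-\beta\gamma t}\,\alpha(k)\,Y_d(k,z)\,{\rm d}k .
\end{equation}
Then $\ep\pa_tW_\ep+\mc LW_\ep=0$ in $\Omega$, and $\|W_\ep(0)-W_0\|\le Cd$. Since $\re\gamma\ge c$, every $k$-derivative of $e^{-\beta\gamma t}$ is $O(e^{-c\beta t/2})$. By Plancherel's theorem and Lemma \ref{l:disp}, we get, for all $m$,
\begin{equation}\label{West}
\|(W_\ep,\ep\pa_tW_\ep)(t)\|_{H^m}\le Ce^{-c\beta t/2},\qquad\|(W_\ep,\ep\pa_tW_\ep)(t)\|_{W^{m,\infty}}\le C\,\Phi(t),
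\end{equation}
where
\begin{equation}\label{Phi}
\Phi(t):=(1+t/\ep)^{-1/2-\delta},\qquad\int_0^T\Phi\le C\ep^{1/2+\delta}=o(\sqrt\nu).
\end{equation}

\section{Construction of the approximate solution}\label{s:app}

We fix $T$, $\psi_0$, a wave $W_0\in\mc W$ and an auxiliary parameter $\ell\in\,]0,1[\,$. We assume that $\|\psi_0\|_{H^4}\le c_0\beta$, where $c_0\le c_1$ will be chosen in Subsection \ref{ss:end}. The dependence of the constants matters, and we use the following convention:
\begin{itemize}
\item $C_*,c_*$ depend only on the constitutive laws and the equilibrium;
\item $C_\psi\ge1$ and $c_\psi$ may also depend on $T$ and $\psi_0$;
\item $C_W$ may also depend on $W_0$, but not on $\ell$;
\item $C$, $c$, the symbols $O$ and $o$, and the threshold in ``for small $\ep$'' may depend on all of these.
\end{itemize}
We write $f=\Oi(\lambda)$ if $\|f(t)\|_{(L^2\cap L^\infty)(\Omega)}\le C\lambda$. We write $f=\Ol(\lambda)$ if
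\[
\|f(t,\cdot,z)\|_{(L^2\cap L^\infty)(\R^2)}\le C\lambda\,e^{-cy/d}.
\]

Given $\tilde X=(\tilde r,\tilde u,\tilde\Theta)$, we put $\tilde\vr:=\bar\vr+\ep\tilde r$, $\tilde\vt:=\bar\vt+\ep\tilde\Theta$ and $\tilde D:=\pa_t+\tilde u\cdot\nabla$. A tilde on $p$, $s$ or their derivatives means evaluation at $(\tilde\vr,\tilde\vt)$. With $\tilde{\mathbb S}:=\mathbb S(\bar\vt,\nabla\tilde u)$, the \emph{remainders} of $\tilde X$ are
\begin{gather*}
R_1:=\frac1\ep\big(\pa_t\tilde\vr+\dv(\tilde\vr\tilde u)\big),\qquad R_3:=\frac1\ep\tilde D\tilde s,\\
R_2:=\tilde\vr\,\tilde D\tilde u+\frac1\ep e_3\times\tilde\vr\tilde u+\frac1{\ep^2}\big(\nabla\tilde p+g\tilde\vr e_3\big)-\nu\dv\tilde{\mathbb S}.
\end{gather*}

\begin{proposition}\label{p:app}
For small $\ep$ there are a cut-off function $\chi_\ep(x^h)\in[0,1]$, equal to $1$ for $|x^h|\le\ep^{-3}$, and a smooth $\tilde X$ on $[0,T]\times\overline\Omega$, with the following properties. Both are supported in $\{|x^h|\le2\ep^{-3}\}$, and $\tilde u=0$ on $\pa\Omega$. Moreover:
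\begin{enumerate}
\item[(i)] $\|\tilde X-\chi_\ep(K\psi^\beta+W_\ep)\|\le C\sqrt d$ on $[0,T]$, and
\[
\|\tilde X(0)-\chi_\ep(K\psi_0+W_0)\|\le C_W\ell^{1/4}\sqrt d+Cd .
\]
\item[(ii)] $\|\tilde X\|_{L^\infty}+\|\tilde\Theta\|_{H^2}\le C$ and $\nabla\tilde u=\Oi(1)+\Ol(1/d)$. In addition,
\begin{equation}\label{bounds}
|\dv\tilde u|+|\tilde D\tilde\vt|+|\nabla\tilde\Theta|+d^2|\nabla^2\tilde u|+\ep\sum_i|R_i|\le C_\psi+C\,\Phi(t).
\end{equation}
\item[(iii)] With $A:=C_*\|\psi_0\|_{H^4}+c_0$, there is a function $\Lambda\ge C_\psi+C\Phi$ such that
\begin{equation}\label{grad}
|\nabla\tilde u|\le\Lambda(t)+\frac{A\,d}{(d+y)^2},\qquad\int_0^T\Lambda\le C_\psi+\frac{C_W}\beta .
\end{equation}
\item[(iv)] $R_1=R_1^{\rm int}$, and $R_i=R_i^{\rm int}+\Ol(\beta)$ for $i=2,3$, where
\[
\int_0^T\|R^{\rm int}\|_{L^2}\le C_W\ell^{1/4}\sqrt d+o(\sqrt\nu).
\]
\end{enumerate}
\end{proposition}

The rest of this section contains the proof. We write $\psi=\psi^\beta$ and $U=\nabla_h^\perp\psi$.

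\subsection{The interior flow}

Define the ageostrophic velocity $w:=\big((D_tU)^\perp,\,-D_t\ms b\psi\big)$. We claim that
\begin{equation}\label{slow}
\pa_tK\psi+\mc L[0,w,0]=-\big[0,\ (U\cdot\nabla_hU,0),\ U\cdot\nabla_h\ms b\psi\big].
\end{equation}
The last two components are immediate. For the first one, let $r$ be the density component of $K\psi$. Using \eqref{Kid} and $U\cdot\nabla_h\psi=\pa_zU\cdot\nabla_h\pa_z\psi=0$, we find
\[
\pa_tr+\dv(\bar\vr w)=\pa_tr-\bar\vr D_t\Delta_h\psi-\pa_z(\bar\vr D_t\ms b\psi)=-\bar\vr\,D_t\ms Q\psi=0 .
\]
By Proposition \ref{p:QG}, for each $m$,
\begin{equation}\label{west}
\|\ep w\|_{H^m}\le C_\psi d,\qquad\|\ep\pa_tw\|_{H^m}\le C_\psi\nu .
\end{equation}
Finally, $M_j(0)^{-1}=\sqrt{\mu_j/2}\,({\rm Id}-J)$. So the boundary condition in \eqref{QGb} is the wall law at frequency $0$:
\begin{equation}\label{wall0}
n_j\,\ep w^3=-d\,\dv_h\big(M_j(0)^{-1}U\big)\qquad\text{on }\ \Gamma_j .
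\end{equation}

\subsection{The boundary layers}

Let $F(t,x^h,\zeta)\in\R^2$ be a profile defined for $\zeta\ge0$. We set
\[
\ms B_j[F]:=\frac{\bar\vr(j)}{\bar\vr(z)}\Big(\chi\,\pa_\zeta F+d\,\chi'F,\ \ n_j\,d\,\chi\,\dv_hF\Big),
\]
where $\chi$ and $\chi'$ are evaluated at $|z-j|$, and $\zeta=|z-j|/d$. Then $\dv(\bar\vr\,\ms B_j[F])=0$ exactly. The trace of $\ms B_j[F]$ is $(\pa_\zeta F,\,n_jd\dv_hF)|_{\zeta=0}$ on $\Gamma_j$, and it is zero on the other wall.

Let $u_d^h$ be the horizontal velocity of $Y_d$. We define $u^{\rm bl}:=\sum_j\ms B_j[F_j]$, with
\begin{align*}
F_j:={}&M_j(0)^{-1}e^{-\zeta M_j(0)}\,U|_{\Gamma_j}-\zeta e^{-\zeta}\,\ep w^h|_{\Gamma_j}\\
&+\sum\re\int e^{ik\cdot x^h-i\varpi t/\ep}\,\alpha(k)\,M_j(\omega)^{-1}e^{-\zeta M_j(\omega)}\,u_d^h(k,j)\,{\rm d}k .
\end{align*}
By \eqref{wall0} and Lemma \ref{l:damp}, the field $u^{\rm bl}$ cancels exactly the velocity of $K\psi+W_\ep+[0,\ep w,0]$ on both walls.

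The profiles $F_j$ and $\ep\pa_tF_j$, with all their derivatives in $(x^h,\zeta)$, are $O(e^{-c\zeta})$ in $(L^2\cap L^\infty)(\R^2)$. Put $V_j:=\pa_\zeta F_j$. Recall that $\mu_jM_j^2=J-i\omega$, and that $\varpi-\omega$, $\ep\pa_tU$ and $\ep w$ are $O(d)$. Hence
\[
\ep\pa_tV_j+JV_j-\mu_j\pa_\zeta^2V_j=O(d\,e^{-c\zeta}).
\]
We have $\nu/d^2=1/\ep$, $\nu/d=d/\ep=\beta$ and $\mu(\bar\vt)/\bar\vr=\mu_j+O(d\,\zeta)$. It follows that
\begin{equation}\label{layres}
\bar\vr\Big(\pa_tu^{\rm bl}+\frac1\ep e_3\times u^{\rm bl}\Big)-\nu\dv\mathbb S(\bar\vt,\nabla u^{\rm bl})=\Ol(\beta),\qquad\frac1\ep\,u^{{\rm bl},3}=\Ol(\beta).
\end{equation}
Proposition \ref{p:QG}, estimate \eqref{west} and Lemma \ref{l:disp} also give
\begin{equation}\label{laygrad}
|\pa_\zeta V_j|\le\frac{C_*\|\psi_0\|_{H^4}+C_W\Phi(t)}{(1+\zeta)^2}+C_\psi d,\qquad|\pa^\alpha_{x^h,\zeta}F_j|\le C_\psi+C_W\Phi(t)\quad(|\alpha|\le3).
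\end{equation}

\subsection{The initial layer}

The initial data contain no boundary layer, whereas $u^{\rm bl}(0)$ has size $\sqrt d$ in $L^2$. This is too large when $\nu=\ep$, so we remove most of it. Let $e^{t'\pa_\zeta^2}$ be the Dirichlet heat semigroup on $\R_+$. With $t'=t/\ep$, we set
\[
V_j^{\rm in}:=-\chi(\ell t')\,e^{-t'J}\,e^{(t'+\ell)\mu_j\pa_\zeta^2}\,V_j|_{t=0},\qquad u^{\rm in}:=\sum_j\ms B_j\Big[\int_0^\zeta V_j^{\rm in}\Big].
\]
The field $u^{\rm in}$ vanishes on the walls, and also for $t\ge\ep/\ell$. For fixed $\ell$, the profile $V^{\rm in}_j$ is smooth and decays exponentially in $\zeta$, together with its derivatives. Thus $\nabla u^{\rm in}=\Ol(1/d)+\Oi(d)$.

Suppose that $|f|+|f'|\le C_We^{-\zeta/C_W}$, where $f$ may take values in $L^2(\R^2)$. The odd extension of $f$ has zero mean, a finite first moment and bounded variation. The explicit heat kernel then gives
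\begin{gather*}
\|\pa_\zeta e^{t'\pa_\zeta^2}f\|_{L^\infty}\le C_W\min\big(t'^{-1/2},t'^{-3/2}\big),\\
\|e^{t'\pa_\zeta^2}f\|_{L^2}\le C_Wt'^{-3/4},\qquad\|e^{t'\pa_\zeta^2}f-f\|_{L^2}\le C_Wt'^{1/4}.
\end{gather*}
The first and the third bound yield
\begin{equation}\label{inest}
\frac1d\int_0^T\|\pa_\zeta V_j^{\rm in}\|_{L^\infty}\,{\rm d}t\le\frac{C_W}\beta,\qquad\|(u^{\rm bl}+u^{\rm in})(0)\|_{L^2}\le C_W\ell^{1/4}\sqrt d+Cd .
\end{equation}

Now insert $u^{\rm in}$ in the left-hand sides of \eqref{layres}. The term in which $\pa_t$ falls on $\chi(\ell t')$ is $O(1/\ep)$ in $L^\infty$. It is supported where $t'\ge1/(4\ell)$, so by the second bound its norm in $L^1_t(L^2)$ is at most $C_W\ell^{3/4}\sqrt d$. The other terms of order $1/\ep$ cancel as in \eqref{layres}. What remains is $\Oi(\beta)$ and is supported in $t\le\ep/\ell$, so its norm in $L^1_t(L^2)$ is $O(d)$.

\subsection{Truncation and estimate of the remainders}

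The region $\ep^{-3}<|x^h|<2\ep^{-3}$ of $\Omega$ contains $\lfloor1/\ep\rfloor$ disjoint annuli of width $\ep^{-2}$. One of them, say $\mc C=\{L<|x^h|<L+\ep^{-2}\}$, satisfies
\begin{equation}\label{pigeon}
\int_0^T\|\psi\|_{H^3(\mc C)}^2\le C\ep .
\end{equation}
We set $\chi_\ep:=\chi\big(\ep^2(|x^h|-L)\big)$ and
\[
X=[r,u,b]:=\chi_\ep\Big(K\psi+W_\ep+\big[0,\ \ep w+u^{\rm bl}+u^{\rm in},\ 0\big]\Big).
\]
Let $\pi$ and $\Theta$ be the other variables associated with $X$. The scalars $r,b,\pi,\Theta$ contain no layer, and they are bounded in every $H^m$. Their derivatives $\ep\pa_t$ are $O(d+\Phi)$ in $L^\infty$.

We define $\tilde X$ so that density, momentum and pressure depend linearly on $X$:
\[
\tilde\vr=\bar\vr+\ep r,\qquad\tilde\vr\,\tilde u=\bar\vr\,u,\qquad p(\tilde\vr,\tilde\vt)=\bar p+\ep\,\bar\vr\,\pi .
\]
This is possible for small $\ep$, because $p_\vt>0$. Taylor's formula gives
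\[
\tilde\Theta=\Theta+\ep\,\Theta_2,\qquad\tilde s=\bar s+\ep\,\bar s'b+\ep^2s_2,
\]
where $\Theta_2$ and $s_2$ are smooth functions of $(z,\ep,r,\pi)$ which vanish to second order at $r=\pi=0$.

Claim (i) follows from \eqref{west} and \eqref{inest}. Claim (ii), apart from the bound on the $R_i$, follows from \eqref{West}, \eqref{west} and \eqref{laygrad}. Here we use that $\dv(\bar\vr\,\ms B_j[F])=0$, and that $\Phi\ge c$ for $t\le\ep/\ell$. In the same way,
\[
|\nabla\tilde u|\le C_\psi+C\Phi+\frac{C_*}d\sum_j\chi(|z-j|)\big(|\pa_\zeta V_j|+|\pa_\zeta V^{\rm in}_j|\big).
\]
We insert \eqref{laygrad}. The waves contribute $C_W\Phi\,d/(d+y)^2$. When $C_W\Phi\le c_0$, this is covered by the term $c_0$ in $A$. The remaining times form an interval of length at most $C_W\ep$, on which we add $C_W/d$ to $\Lambda$. We also include in $\Lambda$ the contribution of $V_j^{\rm in}$. By \eqref{inest} and \eqref{Phi}, we obtain (iii).

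It remains to estimate the remainders. By \eqref{thermo},
\begin{align*}
R_1&=\Big\{\pa_tr+\frac1\ep\dv(\bar\vr u)\Big\},\\
R_2&=\Big\{\bar\vr\,\pa_tu+\frac{\bar\vr}\ep\big(e_3\times u+\nabla\pi-\bar s'\Theta e_3\big)-\nu\dv\mathbb S(\bar\vt,\nabla u)\Big\}\\
&\qquad+\bar\vr\,u\cdot\nabla\tilde u-\ep\,\tilde u\,\pa_tr-\nu\dv\mathbb S\big(\bar\vt,\nabla(\tilde u-u)\big),\\
R_3&=\bar s'\Big\{\pa_tb+\frac{u^3}\ep\Big\}+\tilde u\cdot\nabla(\bar s'b)-\frac{\bar s'\,r\,u^3}{\tilde\vr}+\ep\tilde Ds_2 .
\end{align*}

Consider first the linear terms, which are those in braces. Commutators with $\chi_\ep$ are $\Oi(\ep)$. The term $\ep\pa_tw$ and the viscous terms of $K\psi$, $W_\ep$ and $\ep w$ are $\Oi(\nu)$. The wave $W_\ep$ gives no other contribution, and the layers were estimated in \eqref{layres} and after \eqref{inest}. They do not enter $R_1$, except through the commutator. What is left comes from $\chi_\ep$ times the right-hand side of \eqref{slow}.

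Consider now the nonlinear terms. Since $\tilde u-u=-\ep ru/\tilde\vr$, the last term of $R_2$ is $\Oi(\ep)+\Ol(1)$. The terms $\ep\tilde u\,\pa_tr$, $ru^3/\tilde\vr$ and $\ep\tilde Ds_2$ are $\Oi(d+\Phi)$.

In the two transport terms, note that $|u^3|\le Cy$, because $u^3$ vanishes on the walls and $\pa_zu^3$ is bounded. This compensates the factor $1/d$ in the vertical derivative of a layer. Hence the products which contain $u^{\rm bl}$ or $u^{\rm in}$ add up to $\Ol(1)+\Oi(d)$. The other products which contain $W_\ep$, $\ep w$ or $\tilde u-u$ are $\Oi(d+\Phi)$. We are left with $\chi_\ep^2\,\bar\vr\,U\cdot\nabla_hU$ in $R_2$ and with $\chi_\ep^2\,\bar s'\,U\cdot\nabla_h\ms b\psi$ in $R_3$.

These two terms cancel those coming from \eqref{slow}, up to a factor $\chi_\ep^2-\chi_\ep$, which is supported in $\mc C$. The resulting error is bounded. By Sobolev embedding its $L^2$ norm is at most $C\|\psi\|^2_{H^3(\mc C)}$, so it is $O(\ep)$ in $L^1_t(L^2)$ by \eqref{pigeon}.

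Summing up, and using $\ep\le d\le\nu$, we find
\[
\int_0^T\|R^{\rm int}\|_{L^2}\le C_W\ell^{3/4}\sqrt d+C\nu+C\int_0^T\Phi,\qquad\ep\sum_i|R_i|\le Cd+C\,\mathbf 1_{\{t\le\ep/\ell\}}.
\]
In view of \eqref{Phi}, Proposition \ref{p:app} is proved.\qed

\section{Proof of the convergence}\label{s:conv}

In this section $(\vr,u,\vt)$ denotes the weak solution, and $\tilde X$ is given by Proposition \ref{p:app}. Integrals are taken over $\Omega_\ep$. We set
\[
v:=u-\tilde u,\qquad\sigma:=\frac{\vr-\tilde\vr}\ep,\qquad\tau:=\frac{\vt-\tilde\vt}\ep,\qquad\mc D:=\nu\big(\|\nabla v\|_{L^2}^2+\|\nabla\tau\|_{L^2}^2\big).
\]
Extended by zero, $v$ belongs to $H^1_0(\Omega)$. So the inequalities of Hardy, Sobolev and Korn hold with absolute constants:
\begin{equation}\label{HSK}
\|v/y\|_{L^2}+\|v\|_{L^6}\le C_*\|\nabla v\|_{L^2}\le C_*\|\mathbb Dv\|_{L^2}.
\end{equation}

\subsection{The relative entropy inequality}

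Let $H(\vr,\vt):=\vr\,(e-\tilde\vt s)$, and define $\mc E:=\int E$, where
\[
E:=\frac12\vr|v|^2+\frac1{\ep^2}\Big(H(\vr,\vt)-(\vr-\tilde\vr)\,\pa_\vr H(\tilde\vr,\tilde\vt)-H(\tilde\vr,\tilde\vt)\Big).
\]
The \emph{essential set} is the set where $\frac12\min\bar\vr\le\vr\le2\max\bar\vr$ and $\frac12\bar\vt\le\vt\le2\bar\vt$. Its complement is the \emph{residual set}. By \cite[Section 4.1]{FN12}, the thermodynamic part of $\ep^2E$ dominates $|\vr-\tilde\vr|^2+|\vt-\tilde\vt|^2$ on the first set and $1+\vr s+\vr e$ on the second. Therefore
\begin{equation}\label{coerc}
\vr|v|^2+\tau^2+\sigma^2\,\mathbf 1_{\rm ess}+\frac1{\ep^2}\big(1+\vr^{5/3}+\vt^4+p+\vr s+\vr\,S(Z)^2\big)\res\le C_*E .
\end{equation}
For the last term we have used that $0\le S(Z)\le C_*(1+|\log\vr|+\log^+\vt)$.

The relative entropy inequality of \cite[Section 3]{FN12} holds for every weak solution and every smooth triplet with $\tilde\vr,\tilde\vt>0$ and $\tilde u|_{\pa\Omega_\ep}=0$. A body force $\vr f$ adds the term $\vr f\cdot v$ to it, and $(e_3\times u)\cdot v=(e_3\times\tilde u)\cdot v$. After one integration by parts in $\tilde u\cdot\nabla\tilde p$, it reads, for a.e.\ $t$,
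\begin{align*}
\mc E(t)\le\mc E(0)&-\nu\int_0^t\!\!\int\Big(\mathbb S(\vt,\nabla u):\Big(\frac{\tilde\vt}\vt\nabla u-\nabla\tilde u\Big)+\frac{\kappa(\vt)}{\ep^2\vt}\nabla\vt\cdot\Big(\frac{\tilde\vt}\vt\nabla\vt-\nabla\tilde\vt\Big)\Big)\\
&-\int_0^t\!\!\int\Big(\vr\,v\otimes v:\nabla\tilde u+\frac\Xi{\ep^2}\Big)\\
&-\int_0^t\!\!\int\vr\,v\cdot\Big(\tilde D\tilde u+\frac{e_3\times\tilde u}\ep+\frac1{\ep^2}\Big(\frac{\nabla\tilde p}{\tilde\vr}+ge_3+(s-\tilde s)\nabla\tilde\vt\Big)\Big),
\end{align*}
where
\[
\Xi:=\vr(s-\tilde s)\,\tilde D\tilde\vt+\frac{\vr-\tilde\vr}{\tilde\vr}\,\tilde D\tilde p+(p-\tilde p)\dv\tilde u .
\]
By Taylor's formula and \eqref{coerc}, the quantities $\vr(s-\tilde s)$ and $p-\tilde p$ differ from their linearisations at $(\tilde\vr,\tilde\vt)$ by at most $C_*\ep^2E$. In the linearisation of $\Xi$, the terms in $\sigma\tilde D\tilde\vt$ cancel by Maxwell's relation. The other terms combine into $R_1$ and $R_3$. With \eqref{bounds}, this gives
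\[
\Big|\frac\Xi{\ep^2}-\frac{\tilde p_\vr\sigma+\tilde p_\vt\tau}{\tilde\vr}\,R_1-\tilde\vr\,\tau R_3\Big|\le C_*\Lambda E .
\]
We now use the definition of $R_2$ and the identity $\int v\cdot\dv\tilde{\mathbb S}=-\int\tilde{\mathbb S}:\nabla v$. We arrive at
\begin{equation}\label{REI}
\mc E(t)\le\mc Y(t):=\mc E(0)+\int_0^t\Big(-\nu\int(\Sigma_u+\Sigma_\vt)+I_1+I_2+I_3+I_4+C_*\Lambda\mc E\Big).
\end{equation}
Here, with $\lambda:=\tilde\vt/\vt$,
\begin{align*}
\Sigma_u&:=\mathbb S(\vt,\nabla u):(\lambda\nabla u-\nabla\tilde u)-\tilde{\mathbb S}:\nabla v,\\
\Sigma_\vt&:=\frac{\kappa(\vt)}{\ep^2\vt}\nabla\vt\cdot(\lambda\nabla\vt-\nabla\tilde\vt)-\frac{\kappa(\bar\vt)}{\bar\vt}\nabla\tilde\Theta\cdot\nabla\tau,
\end{align*}
and
\begin{align*}
I_1&:=-\int\vr\,v\otimes v:\nabla\tilde u,&
I_2&:=-\int v\cdot\Big(\frac{\vr(s-\tilde s)}\ep\nabla\tilde\Theta+\frac{d^2\sigma}{\tilde\vr}\dv\tilde{\mathbb S}\Big),\\
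I_3&:=-\nu\,\frac{\kappa(\bar\vt)}{\bar\vt}\int\nabla\tilde\Theta\cdot\nabla\tau,&
I_4&:=-\int\Big(\frac{\tilde p_\vr\sigma+\tilde p_\vt\tau}{\tilde\vr}R_1+\frac\vr{\tilde\vr}\,v\cdot R_2+\tilde\vr\,\tau R_3\Big).
\end{align*}

\subsection{The convective term}

The next lemma is where the threshold announced in the introduction appears. We set
\[
\mc E_*:=\nu^{7/3}\ep^{-4/3}\ \ge\ \nu .
\]

\begin{lemma}\label{l:conv}
For a.e.\ $t$, one has $\ I_1\le2\Lambda\mc E+C_*A\big(\beta^{-1}+(\mc E/\mc E_*)^{3/5}\big)\mc D$.
\end{lemma}

\begin{proof}
By \eqref{grad}, we have to estimate $A\int\vr|v|^2G$, with $G:=d/(d+y)^2$. On the essential set the density is bounded, and Hardy's inequality gives the bound $C_*Ad\,\|\nabla v\|_{L^2}^2\le C_*A\beta^{-1}\mc D$.

On the residual set, \eqref{coerc} gives $\|\vr\res\|_{L^{5/3}}\le C_*(\ep^2\mc E)^{3/5}$. Moreover $y^{1/2}G^{5/2}\le d^{-2}$. By H\"older's inequality and \eqref{HSK},
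\[
\int|v|^5G^{5/2}\le d^{-2}\,\|v/y\|_{L^2}^{1/2}\,\|v\|_{L^6}^{9/2}\le C_*d^{-2}\|\nabla v\|_{L^2}^5 .
\]
Therefore
\[
\int\vr\res|v|^2G\le C_*(\ep^2\mc E)^{3/5}d^{-4/5}\|\nabla v\|_{L^2}^2=C_*(\mc E/\mc E_*)^{3/5}\,\nu\|\nabla v\|_{L^2}^2 .\qedhere
\]
\end{proof}

\subsection{The dissipation and the remaining terms}

\begin{lemma}\label{l:rest}
For small $\ep$, and for a.e.\ $t$ such that $\mc E(t)\le1$, one has
\[
-\nu\int(\Sigma_u+\Sigma_\vt)+I_2+I_3+I_4\le-c_*\mc D+C_*\Lambda\mc E+C_*\|R^{\rm int}\|_{L^2}\sqrt{\mc E}+C\nu^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $\iota>0$ be a small constant, to be fixed at the end.

\emph{Step 1: two auxiliary bounds.} Put $[\tau]:=\sup_z\|\tau(\cdot,z)\|_{L^2(|x^h|<3\ep^{-3})}$. By the trace inequality, \eqref{coerc} and Young's inequality,
\begin{equation}\label{aux1}
C\nu\,[\tau]\le C\nu\,\mc E^{1/2}+C\nu^{3/4}\mc E^{1/4}\mc D^{1/4}\le\iota\mc D+\mc E+C\nu^{3/2}.
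\end{equation}
Let $f=\Ol(\beta)$ be supported in $\{|x^h|\le2\ep^{-3}\}$. Since $\beta d=\nu$,
\begin{equation}\label{aux2}
\int|f||\tau|\le C\nu\,[\tau],\qquad\int|f||v|\le C\beta d^{3/2}\|v/y\|_{L^2}\le\iota\mc D+C\nu d .
\end{equation}

\emph{Step 2: the dissipation.} On the essential set we expand
\[
\Sigma_u=\lambda\,\mathbb S(\vt,\nabla v):\nabla v+\big((2\lambda-1)\mathbb S(\vt,\nabla\tilde u)-\tilde{\mathbb S}\big):\nabla v+(\lambda-1)\,\mathbb S(\vt,\nabla\tilde u):\nabla\tilde u .
\]
There $|\lambda-1|\le C\ep|\tau|$, and the bracket is bounded by $C\ep(1+|\tau|)|\nabla\tilde u|$. On the residual set we use instead
\[
\Sigma_u\ge\frac\lambda2\,\mathbb S(\vt,\nabla u):\nabla u-\frac1{2\lambda}\,\mathbb S(\vt,\nabla\tilde u):\nabla\tilde u-C|\nabla\tilde u||\nabla v| .
\]
There $\lambda\mu\ge c_*$ and $1+(\mu+\eta)/\lambda\le C\ep^2E$. In both cases,
\[
\Sigma_u\ge c_*|\mathbb Dv|^2-\iota|\nabla v|^2-C\ep\big(\ep+|\tau|+\ep E\big)|\nabla\tilde u|^2 .
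\]
Since $\nabla\vt=\ep(\nabla\tau+\nabla\tilde\Theta)$, the same computation applies to $\Sigma_\vt$, with $\kappa/\vt$ in place of the viscosities. Indeed, $\lambda\kappa/\vt\ge c_*$ everywhere, and $\kappa/(\lambda\vt)\le C\ep^2E$ on the residual set. This gives
\[
\Sigma_\vt\ge c_*|\nabla\tau|^2-C\ep\big(\ep+|\tau|+\ep E\big)|\nabla\tilde\Theta|^2 .
\]
By Proposition \ref{p:app}(ii), the function $\nu\ep\,(|\nabla\tilde u|^2+|\nabla\tilde\Theta|^2)$ is $\Oi(d^2)+\Ol(1)$, and its integral is $O(d)$. With \eqref{HSK} and \eqref{aux2}, we obtain
\[
-\nu\int(\Sigma_u+\Sigma_\vt)\le-(c_*-\iota)\mc D+C\ep d+C\nu\,[\tau]+C\ep\,\mc E .
\]

\emph{Step 3: the term $I_2$.} By \eqref{bounds}, the essential set contributes at most $C_*\Lambda\mc E$. On the residual set,
\[
\Big(\frac{\vr|s-\tilde s|}\ep+|\sigma|\Big)|v|\le\frac{C_*}\ep\,\vr\,\big(1+S(Z)\big)|v|+\frac{C_*}\ep(1+\vt^3)|v| .
\]
The first term on the right is at most $C_*E$, by \eqref{coerc}. For the second one,
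\[
\frac C\ep\,\|(1+\vt^3)\res\|_{L^{6/5}}\|v\|_{L^6}\le C\ep^{2/3}\mc E^{5/6}\|\nabla v\|_{L^2}\le\iota\mc D+C\,\frac{\ep^{4/3}}\nu\,\mc E^{5/3}.
\]
The right-hand side of \eqref{bounds} is bounded both by $\Lambda$ and by $C$. Since $\nu\ge\ep$ and $\mc E\le1$, we get $I_2\le\iota\mc D+(C_*\Lambda+C\ep^{1/3})\mc E$.

\emph{Step 4: the terms $I_3$ and $I_4$.} We integrate by parts in $I_3$, keeping the boundary terms on the walls. This gives $I_3\le C\nu\|\tilde\Theta\|_{H^2}[\tau]\le C\nu\,[\tau]$.

By \eqref{coerc}, we have $(|\sigma|+|\tau|+\vr|v|)\res\le C_*\ep E$. So, by \eqref{bounds}, the residual set contributes at most $C_*\Lambda\mc E$ to $I_4$. On the essential set, the interior remainders contribute at most $C_*\|R^{\rm int}\|_{L^2}\sqrt{\mc E}$. The layer remainders are absent from $R_1$. Hence they are paired only with $v$ and $\tau$, and \eqref{aux2} applies.

We add these bounds, use \eqref{aux1} and $\Lambda\ge1$, and take $\iota$ small compared with $c_*$.
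\end{proof}

\subsection{End of the proof}\label{ss:end}

We have $A/\beta\le(C_*+1)c_0$. We fix $c_0$ so small that $C_*A/\beta\le c_*/2$, where $C_*$ and $c_*$ are the constants of Lemmas \ref{l:conv} and \ref{l:rest}. We then fix $c_\psi>0$ such that $C_*A\,c_\psi^{3/5}\le c_*/2$, and we set
\[
\mathfrak m_\ep:=\min(1,\,c_\psi\mc E_*).
\]
The function $\mc Y$ in \eqref{REI} is absolutely continuous, and $\mc E\le\mc Y$ a.e. By the two lemmas, at a.e.\ time at which $\mc Y\le\mathfrak m_\ep$,
\[
\mc Y'\le C_*\Lambda\,\mc Y+C_*\|R^{\rm int}\|_{L^2}\sqrt{\mc Y}+C\nu^{3/2}.
\]
For small $\ep$ the initial data take values in the essential range, so $\mc E(0)\le C_*\|X_{0,\ep}-\tilde X(0)\|^2_{L^2(\Omega_\ep)}$. We apply Gronwall's lemma and Proposition \ref{p:app}, recalling that $d\le\nu$. As long as $\mc Y\le\mathfrak m_\ep$, we have $\mc Y\le\mc B_\ep$, where
\begin{equation}\label{Beps}
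\mc B_\ep:=e^{C_\psi+C_W/\beta}\Big(\|X_{0,\ep}-\chi_\ep(K\psi_0+W_0)\|_{L^2(\Omega_\ep)}^2+C_W\sqrt\ell\,\nu+o(\nu)\Big).
\end{equation}
By the continuity of $\mc Y$, if $\mc B_\ep<\mathfrak m_\ep$, then $\mc E\le\mc B_\ep$ a.e.\ on $[0,T]$.

Next, \eqref{coerc} gives $\|\sigma\res\|_{L^{5/3}}\le C_*\ep^{1/5}\mc E^{3/5}$ and $|\sqrt\vr-\sqrt{\tilde\vr}|^2\le C_*\ep^2E$. Together with Proposition \ref{p:app}(i), this proves the following implication:
\begin{equation}\label{final}
\mc B_\ep<\mathfrak m_\ep\quad\Longrightarrow\quad\esssup_{0\le t\le T}\ \dist_{\Omega_\ep}\big(t,\chi_\ep(K\psi^\beta+W_\ep)\big)\le C_*\sqrt{\mc B_\ep}+C\sqrt d .
\end{equation}
We also note that, by Proposition \ref{p:QG}(ii) and \eqref{West},
\begin{equation}\label{binf}
\chi_\ep(K\psi^\beta+W_\ep)\longrightarrow K\psi^\infty\quad\text{in }\ C([t_0,T];\mc H),\qquad\text{if }\ \beta\to\infty .
\end{equation}

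\begin{proof}[Proof of Theorem \ref{th:1}]
Here $\beta\to\infty$ and $\mc E_*\to\infty$. So, for small $\ep$, we have $\|\psi_0\|_{H^4}\le c_0\beta$ and $\mathfrak m_\ep=1$. Take $\ell=1/2$. Given $\varsigma>0$, Lemma \ref{l:dense} provides $W_0\in\mc W$ with $\|X_0^{\rm osc}-W_0\|_{L^2}\le\varsigma$. Since $C_W/\beta\to0$, formula \eqref{Beps} gives
\[
\limsup_{\ep\to0}\mc B_\ep\le e^{C_\psi}\varsigma^2,
\]
where $C_\psi$ does not depend on $W_0$. For small $\varsigma$, we can thus apply \eqref{final} and \eqref{binf}. The upper limit of the quantity in \eqref{conv1} is at most $C_*e^{C_\psi/2}\varsigma$. We conclude by letting $\varsigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Take $W_0=X_0^{\rm osc}$, so that the norm in \eqref{Beps} is at most $\mathfrak e_\ep$. Since $C_W$ does not depend on $\ell$, we can fix $\ell$ such that $e^{C_\psi+C_W}C_W\sqrt\ell\le c_\psi/2$. By \eqref{hyp2} and the inequality $\nu\le\mc E_*$, we have $\mc B_\ep<\mathfrak m_\ep$ for small $\ep$. Then \eqref{final} gives \eqref{conv2}.

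If $\beta$ is fixed, then $\mathfrak e_\ep=o(\sqrt\ep)$. Moreover, $\|W_\ep(t)\|_{L^\infty}\le C\sqrt\ep$ for $t\ge t_0$, by \eqref{West}. This proves (i). Claim (ii) follows from \eqref{final} and \eqref{binf}.
\end{proof}

\appendix
\section{Appendix -- Well-posedness of the limit systems}\label{s:QG}

We prove Proposition \ref{p:QG}. For constant coefficients in a half-space, Novack and Vasseur \cite{NV} proved global regularity with Ekman pumping for large data. We need variable coefficients and bounds which are uniform in $\beta$, but we may assume that $\|\psi_0\|_{H^4}/\beta$ is small. We borrow from \cite{NV} the idea of combining a bound in $B^1_{\infty,\infty}$ with an argument of Beale-Kato-Majda type. The formulation \eqref{weakQG} is in the spirit of \cite{PV}.

We set $U=\nabla^\perp_h\psi$, $Q=\ms Q\psi$ and $\theta=(n_j\bar\vr\,\ms b\psi|_{\Gamma_j})_{j=0,1}$. We also put $\ms k={\rm diag}(\ms k_0,\ms k_1)$, with $\ms k_j=\bar\vr(j)\sqrt{\mu_j/2}$. By \eqref{form}, the Lax-Milgram lemma and elliptic regularity, the map $\psi\mapsto(Q,\theta)$ is an isomorphism from $H^{m+1}(\Omega)$ onto $H^{m-1}(\Omega)\times H^{m-1/2}(\R^2)^2$, for $m\ge1$. System \eqref{QGb} reads $D_tQ=0$ and $D_t\theta_j=\beta\,\ms k_j\Delta_h\psi$.

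\medbreak
\emph{Step 1: local solutions.} Let $\mathbb A=\bar\vr\,{\rm diag}(1,1,N^{-2})$. We have $\pa_iU\cdot\nabla_h\pa_i\psi=0$ for each $i$. Hence, by \eqref{form}, the system is equivalent to
\begin{equation}\label{weakQG}
\mathfrak a(\pa_t\psi,\varphi)+\beta\sum_j\ms k_j\int_{\Gamma_j}\nabla_h\psi\cdot\nabla_h\varphi=-\int_\Omega(U\cdot\nabla_h)\mathbb A\nabla\psi\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^2 .
\end{equation}
The choice $\varphi=\psi$ shows that $\mathfrak a(\psi,\psi)$ does not increase. The same computation for the difference of two solutions gives uniqueness.

For $m\ge3$, set
\[
\mc Z_m:=\sum_{|\alpha|\le m}\mathfrak a(\pa_h^\alpha\psi,\pa_h^\alpha\psi)+\|Q\|_{H^{m-1}}^2 .
\]
This is equivalent to $\|\psi\|_{H^{m+1}}^2$, as one sees by solving the relation $Q=\ms Q\psi$ for $\pa_z^2\psi$. We differentiate \eqref{weakQG} horizontally, and the equation for $Q$ in all directions. The term containing $\beta$ has the good sign, and the top order transport terms integrate to zero. Moser's inequalities then give
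\begin{equation}\label{Hm}
\mc Z_m'\le C_m\big(\|\nabla_h\nabla\psi\|_{L^\infty}+\|Q\|_{L^\infty}\big)\mc Z_m,
\end{equation}
with $C_m$ independent of $\beta$.

If we project the equations and the data onto horizontal frequencies $|k|\le n$, we obtain an ODE in $H^{m+1}$, for which \eqref{Hm} still holds. Letting $n\to\infty$ gives a local $H^\infty$ solution. It can be continued as long as $\mc Z_3$ stays bounded.

\medbreak
\emph{Step 2: symbols.} Let $\phi=(\psi|_{\Gamma_j})_{j=0,1}$. Let $\ms G$ be the inverse of $\ms Q$ with Dirichlet conditions, and let $\ms I\phi$ be the extension of $\phi$ which is affine in $z$. With $\ms P:=\ms I-\ms G\ms Q\ms I$, we have
\[
\psi=\ms GQ+\ms P\phi,\qquad\theta=\ms TQ+\ms N\phi,
\]
where the second identity defines $\ms T$ and $\ms N$. All these operators are Fourier multipliers in $x^h$. We measure functions of $z$ in $L^\infty(0,1)$, and we say that a symbol has order $n$ if its derivatives $\pa_k^\alpha$ are $O(\langle k\rangle^{n-|\alpha|})$ in operator norm.

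The maximum principle gives $\|\ms G(k)\|\le C\langle k\rangle^{-2}$, and $\nabla_k\ms G=2k\,\ms G^2$. So $\ms G$ has order $-2$. By the ODE and interpolation, $\pa_z\ms G$ has order $-1$, and then so does $\ms T$. It follows that $\ms P$ has order $0$, while $\pa_z\ms P$ and $\ms N$ have order $1$. By \eqref{form}, the coercivity of $\mathfrak a$ and the trace inequality, the matrix $\ms N(k)$ is symmetric and $\ms N(k)\ge c\langle k\rangle$. Thus $\ms N^{-1}$ has order $-1$.

The boundary equation becomes
\begin{equation}\label{theta}
\pa_t\theta+\beta\mc A\,\theta=\beta\mc A\,\ms TQ-\dv_h(U\theta),\qquad\mc A(k):=|k|^2\,\ms k\,\ms N(k)^{-1},
\end{equation}
where $U\theta$ stands for $(U|_{\Gamma_j}\theta_j)_{j=0,1}$. The matrix $\ms k^{-1/2}\mc A\,\ms k^{1/2}$ is symmetric, has order $1$, and is bounded below by $c|k|^2/\langle k\rangle$.

Let $(\Delta_q)_{q\ge-1}$ be the horizontal Littlewood-Paley blocks \cite[Chapter 2]{BCD}. Integration by parts in $k$ bounds the $L^1$ norms of the kernels of the localised multipliers. It shows that a symbol of order $n$ acts on the $q$-th block with norm $O(2^{qn})$ in $L^\infty$. It also shows that $e^{-t\mc A}$ acts with norm $O(e^{-c2^qt})$ for $q\ge0$.

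\medbreak
\emph{Step 3: global bounds.} Let $M_0:=\|\psi_0\|_{H^4}$ and $|f|_*:=\sup_q2^q\|\Delta_qf\|_{L^\infty}$. This norm dominates the $L^\infty$ norm, and $|f_1f_2|_*\le C|f_1|_*|f_2|_*$. By Step 1 and transport, $\|\psi\|_{H^1}+\|Q\|_{L^\infty}\le CM_0$ at all times. Since $\psi=\ms GQ+\ms P\ms N^{-1}(\theta-\ms TQ)$, Step 2 gives
\[
|\ms TQ|_*+\|\Delta_{-1}\theta\|_{L^\infty}+|\theta(0)|_*\le CM_0,\qquad|\nabla\psi|_*\le C(M_0+|\theta|_*).
\]
We apply Duhamel's formula to each block $q\ge0$ of \eqref{theta}. For $M(t):=\sup_{[0,t]}|\theta|_*$ we obtain
\[
M\le CM_0+C\beta^{-1}(M_0+M)\,M .
\]
If $M_0\le c_1\beta$ with $c_1$ small, a continuity argument gives $M\le2CM_0$. In particular $\|\nabla\psi\|_{L^\infty}\le C_1M_0$.

Since $H^2(\Omega)\subset C^{1/2}$, we also have $\|\Delta_q\nabla_h\nabla\psi\|_{L^\infty}\le C\min(M_0,\,2^{-q/2}\mc Z_3^{1/2})$. Summing over $q$, we get
\[
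\|\nabla_h\nabla\psi\|_{L^\infty}\le C(1+M_0)\log(2+\mc Z_3).
\]
Then \eqref{Hm} bounds every $\mc Z_m$ on $[0,T]$, uniformly in $\beta$. The bounds on the time derivatives follow from the equations for $(Q,\theta)$. This proves (i).

\medbreak
\emph{Step 4: the limit $\beta\to\infty$.} By \eqref{theta}, the function $\xi^\beta:=\theta-\ms TQ=\ms N\phi$ solves
\[
\pa_t\xi^\beta+\beta\mc A\,\xi^\beta=\dv_h\big(\ms T(UQ)-U\theta\big).
\]
The bracket is bounded in every $H^m$, and $|k|\,|e^{-\beta t\mc A(k)}|\le C\langle k\rangle^{1/2}(\beta t)^{-1/2}$. Hence, on $[0,T]$,
\[
\|\xi^\beta(t)\|_{L^2}\le\|e^{-\beta t\mc A}\xi(0)\|_{L^2}+C\beta^{-1/2}.
\]
The right-hand side is bounded. By dominated convergence, it tends to $0$ uniformly on $[t_0,T]$. For two values $\beta$ and $\beta'$, the transport equations give
\[
\frac{\rm d}{{\rm d}t}\|Q^\beta-Q^{\beta'}\|_{L^2}\le C\|\psi^\beta-\psi^{\beta'}\|_{H^1}\le C\big(\|Q^\beta-Q^{\beta'}\|_{L^2}+\|\xi^\beta\|_{L^2}+\|\xi^{\beta'}\|_{L^2}\big).
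\]
So $Q^\beta$ converges in $C([0,T];L^2)$ to some $Q^\infty$, and $\psi^\beta\to\psi^\infty:=\ms GQ^\infty$ in $C([t_0,T];H^1)$. By interpolation, both convergences hold in every $H^m$. Thus $\psi^\infty$ solves \eqref{QGi}. The last inequality, with $\xi=0$, gives uniqueness. This proves (ii).\qed

\end{document}
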